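\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Derived tame Schur algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Bekkert--Futorny classification of derived tame
Schur and infinitesimal Schur algebras. It shows that such an algebra is
derived tame exactly when its Cartan matrix avoids three small principal
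submatrices.
\end{abstract}

\section{Introduction}

We work with finite-dimensional algebras and modules over an algebraically
closed field $k$ of characteristic $p$. Roughly speaking, an algebra $A$ is
derived tame if the indecomposable objects of its bounded derived category
$\bD^b(A)$ with prescribed cohomology dimensions lie in finitely many
one-parameter families \cite{GK}. Gentle and skew-gentle algebras have this
property \cite{GP,BM,BMM,BuD}, and the derived tame algebras with at most two
simple modules are known \cite{BDF}.

Bekkert and Futorny \cite{BF} settled the question for the Schur algebras
$S(n,d)$ and the infinitesimal Schur algebras $S(n,d)_r$. We give a new proof
of their theorem. The cases $n=1$ and $p=0$ are semisimple, so we assume
$n\ge2$ and $p>0$.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] The algebra $S(n,d)$ is derived tame precisely in these cases:

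a) $d<p$;

b) $n=2$, $d<2p$;

c) $p=2$, $d\in\{2,3\}$;

d) $p=n=2$, $d\in\{5,7\}$;

e) $p=n=3$, $d\in\{4,5\}$.

\item[(ii)] If $d<p^r$, then $S(n,d)_r=S(n,d)$ and (i) applies. If $d\ge p^r$,
then $S(n,d)_r$ is derived tame precisely in these cases:

a) $n=2$, $r=1$, $d<2p$;

b) $p=n=2$, $r=1$, $d$ odd;

c) $p=n=2$, $r=2$, $d\in\{5,7\}$.
\end{itemize}
\end{theorem}

Part (i), and part (ii) for $d\ge p^r$, are the lists of \cite[Theorem 1]{BF}
with the cases regrouped. For $d<p^r$ the second list printed there includes
only some of the algebras from (i). For instance, it leaves out
$S(2,2)_2=S(2,2)$ for $p=2$. The statement above corrects this omission.

The proof in \cite{BF} starts from the classification of the algebras
$S(n,d)$ and $S(n,d)_r$ of finite and tame representation type, with the
quivers and relations of their blocks \cite{E,DNP2,DEMN}. It discards most of
these blocks by eight constructions of wild families. It treats the remaining
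ones, called $A_1$, $A_2$ and $F_3$, by means of \cite{BM}, reduction of boxes
and Bondarenko's classification \cite{B}. The later papers on skew-gentle and
two-point algebras cover some of these steps, again by boxes and
classification theorems for matrix problems.

We use none of these results. Non-tameness comes from one count of flags,
which needs only Cartan numbers, and these are read off from a generating
function. Tameness comes from a short induction on double cosets. Apart from
generalities, the inputs are the standard facts (S1)--(S3) of Section~2 and
the representations of a quiver of type $\widetilde{\mathbb A}_3$. The explicit
lists of indecomposable complexes in \cite[Section 4]{BF} are not needed for
Theorem~\ref{main}, and we do not rederive them.

Several ideas are borrowed. The first complex in the proof of
Proposition~\ref{wild} is modelled on case (8) in the proof of
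\cite[Theorem 2]{BF}, and two of the three cases of that proposition also
follow from \cite{BDF}. Excluding tameness by counting parameters goes back to
Drozd; see \cite{BD} for derived categories. The patterns of Section~4 are a
coordinate-free form of bunches of semi-chains, whose relevance to $F_3$ was
found in \cite{BF}. That such problems reproduce themselves under reduction is
due to Nazarova and Roiter \cite{NR}. Our way of passing to a Levi quotient is
close to the induction in \cite{PWZ}.

Section~2 collects the facts on Schur algebras. Section~3 gives the
obstructions to tameness, computes Cartan numbers and deduces
Theorem~\ref{main}. The tameness of $A_1$, $A_2$ and $F_3$ is proved in
Section~4.

\section{Preliminaries}

The Cartan matrix of an algebra $A$ has entries $c_{LM}=\dim\Hom(P_L,P_M)$,
where $P_L$ is the projective cover of the simple module $L$. We say that it
\emph{contains} a matrix $\Omega$ if $\Omega$ is a principal submatrix, up to
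the order of the indices. For an idempotent $e$, the Cartan matrix of $eAe$ is
the principal submatrix indexed by the $L$ with $eL\ne0$.

Let $E=k^n$ and $G=GL(E)$. Let $T$ be the diagonal torus, with standard weights
$\eps_1,\dots,\eps_n$. The Schur algebra $S(n,d)=\End_{S_d}(E^{\otimes d})$ has
a standard basis indexed by the $n\times n$ matrices of non-negative integers
with sum $d$, and its modules are the polynomial $G$-modules of degree $d$
\cite{G}. Put $q=p^r$, $r\ge1$. The matrices with off-diagonal entries less
than $q$ index a basis of the subalgebra $S(n,d)_r$, whose modules are the
polynomial $G_rT$-modules of degree $d$ \cite{DNP1}. Here $G_r$ is the $r$th
Frobenius kernel. We allow $r=q=\infty$, meaning $S(n,d)$ itself, and write
$C(n,d)_r$ for the Cartan matrix of $S=S(n,d)_r$.

The diagonal matrices give orthogonal idempotents $\xi_\lambda$, which project
onto the weight spaces. The matrices with row sums $\lambda$ and column sums
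$\mu$ give a basis of $\xi_\lambda S\xi_\mu$. For $m\le n$ the algebra
$S(m,d)_r$ has the form $eSe$, so $C(n,d)_r$ contains $C(m,d)_r$.

All partitions below have at most $n$ parts. We use three standard facts about
the Weyl modules $\Delta(\lambda)$, whose characters are the Schur functions,
and their simple heads $L(\lambda)$.

\medskip\noindent
(S1) The algebra $S(n,d)$ is quasi-hereditary with a duality \cite{G,P}. In
particular it has finite global dimension, and
$c_{\lambda\mu}=\sum_\nu[\Delta(\nu):L(\lambda)]\,[\Delta(\nu):L(\mu)]$.

\medskip\noindent
(S2) Call $\lambda$ \emph{$q$-restricted} if $0\le\lambda_i-\lambda_{i+1}<q$
for $i<n$. If $\lambda$ is $p$-restricted and $\mu$ is dominant, then
$L(\lambda+p\mu)=L(\lambda)\otimes L(\mu)^{[1]}$, where $[1]$ is the Frobenius
twist. For finite $r$, the simple $G_rT$-modules are the
$L(\lambda)\otimes q\mu$, where $\lambda$ is $q$-restricted and $q\mu$ is the
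one-dimensional module of that weight, $\mu\in\Z^n$. They are determined by
their highest weights \cite[II.3.17, II.9.6]{J}.

\medskip\noindent
(S3) Let $d<2p$. If $\lambda$ is a $p$-core, then $\Delta(\lambda)=L(\lambda)$.
The other partitions of $d$ are grouped by their $p$-core $\kappa$, which is
an arbitrary partition of $d-p$. Those with core $\kappa$ form a chain
$\kappa+p\eps_1=\lambda^1>\dots>\lambda^m$, and
\[
\ch\Delta(\lambda^i)=\ch L(\lambda^i)+\ch L(\lambda^{i+1})\quad(i<m),\qquad
\Delta(\lambda^m)=L(\lambda^m).
\]
This is the weight one case of Jantzen's sum formula \cite[II.8.19]{J}; see
also \cite{Ja} and \cite[\S4]{E}.

\medskip
Adding a rim $p$-hook to $\kappa$ means increasing one of the numbers
$\kappa_i+n-i$ by $p$ without creating a repetition. Hence $m=m(\kappa)$ is the
number of distinct residues of these $n$ numbers modulo $p$. By (S1), for
$d<2p$ the matrix $C(n,d)_\infty$ is a direct sum of matrices $(1)$ and
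$T_{m(\kappa)}$. Here $T_m$ is the tridiagonal $m\times m$ matrix with diagonal
$(1,2,\dots,2)$ and with ones next to the diagonal.

Put $K_{d,r}(x,y)=\sum_{\lambda,\mu}\dim(\xi_\lambda S\xi_\mu)\,x^\lambda y^\mu$.
Counting matrices gives
\begin{equation}\label{gen}
\sum_{d\ge0}K_{d,r}=\frac{\prod_{i\ne j}(1-x_i^qy_j^q)}{\prod_{i,j}(1-x_iy_j)},
\end{equation}
with numerator $1$ if $q=\infty$. Since $P_L$ occurs $\dim\xi_\lambda L$ times
in $S\xi_\lambda$, we also have
\begin{equation}\label{cartan}
K_{d,r}=\sum_{L,M}c_{LM}\,\ch L(x)\,\ch M(y).
\end{equation}
The simple characters are linearly independent, so \eqref{cartan} determines
$C(n,d)_r$.

Finally we describe the three basic algebras named above. The algebra $A_1$ is
$k$. The algebra $F_3$ has indecomposable projectives $Q^+,P,Q^-$, and the
radical maps between them have the basis
\[
\alpha^\pm:Q^\pm\to P,\qquad \beta^\pm:P\to Q^\pm,\qquad
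s=\alpha^+\beta^+=\alpha^-\beta^-.
\]
All other composites of these maps vanish. Deleting $Q^-$ gives $A_2$. The
Cartan matrices of $A_2$ and $F_3$ are
\[
T_2=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad
\Phi=\begin{pmatrix}1&1&0\\1&2&1\\0&1&1\end{pmatrix}.
\]

\section{Derived representation type}

By a \emph{minimal complex} we mean a bounded complex of projective modules
whose differentials are radical maps. Minimal complexes are isomorphic in
$\bD^b(A)$ only if they are isomorphic as complexes, and an indecomposable
minimal complex stays indecomposable in $\bD^b(A)$.

\begin{definition}[\cite{GK,BF}]
A \emph{rational family} is a bounded complex $C$ of $A$-$R$-bimodules, free of
finite rank over a localization $R=k[t]_f$. Its \emph{members} are the
complexes $C\otimes_RL$ with $L$ a simple $R$-module. The algebra $A$ is
\emph{derived tame} if, for every sequence $(h_i)_{i\in\Z}$, there are finitely
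many rational families such that each indecomposable $X\in\bD^b(A)$ with
$\dim H^i(X)=h_i$ for all $i$ is isomorphic to a member of one of them.
\end{definition}

A single complex is a member of a constant family. So we may always localize
$R$ further, and in particular use the same $R$ for all the families. Derived
tameness is Morita invariant and can be checked block by block.

\begin{lemma}\label{count}
Let $A$ be derived tame. Let $X_y$ be minimal complexes with fixed terms, whose
differential depends regularly on a point $y$ of a variety $Y$. Suppose that
each $X_y$ has at most $N$ indecomposable summands, and that each isomorphism
class occupies a subset of $Y$ of dimension at most $M$. Then $\dim Y\le M+N$.
\end{lemma}

\begin{proof}
The summands of the $X_y$ have only finitely many cohomology dimension vectors.
Take direct sums of at most $N$ of the corresponding rational families, with
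independent parameters. We get finitely many families $(C_z)_{z\in Z}$ with
$\dim Z\le N$, such that every $X_y$ is isomorphic in $\bD^b(A)$ to some $C_z$.
As $X_y$ consists of projectives, such an isomorphism is given by a
quasi-isomorphism $\varphi:X_y\to C_z$.

The triples $(y,z,\varphi)$ form a variety, since being an $A$-linear chain map
is a closed condition and exactness of the cone is an open one. So the pairs
$(y,z)$ with $X_y\cong C_z$ form a constructible set. Its fibres over $Z$ have
dimension at most $M$, so its dimension is at most $M+N$. The projections of
these finitely many sets cover $Y$.
\end{proof}

\subsection{Three obstructions}

\begin{proposition}\label{wild}
An algebra is not derived tame if its Cartan matrix contains one of
\[
\Omega_1=(3),\qquad
\Omega_2=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad
\Omega_3=\begin{pmatrix}2&1&1&1\\1&1&0&0\\1&0&1&0\\1&0&0&1\end{pmatrix}.
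\]
\end{proposition}

\begin{proof}
We build a small complex $C$ with few endomorphisms, and then attach flags to
its ends. For a map $f$ between sums of copies of one indecomposable
projective, $\bar f$ denotes the scalar matrix obtained modulo the radical.
Note that a radical endomorphism, being nilpotent, annihilates any
one-dimensional space of maps on which it acts.

\smallskip\noindent
\emph{The complex for $\Omega_1$ and $\Omega_2$.}
For $\Omega_2$, let $P,Q$ be the two projectives, and let $s$, $t$, $x$ span
$\rad\End P$, $\rad\End Q$, $\Hom(P,Q)$. For $\Omega_1$, let $P=Q$ be the
projective. Then $\End P$ is $k[x,s]/(x,s)^2$ or $k[x]/(x^3)$; we put $s=x^2$
in the latter case, and $t=s$ in both. In all cases $s$ and $t$ have zero
composite with every radical map among $P$ and $Q$. Put $C=X\oplus X'$, where
\[
X=(P\xrightarrow{x}Q\xrightarrow{t}Q),\qquad
X'=(P\xrightarrow{s}P\xrightarrow{x}Q).
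\]
Consider a chain map $(f_0,f_1,f_2)$ between two of these summands.
\begin{itemize}
\item For $X\to X$ and $X'\to X'$, comparing coefficients of $x$, $s$ and $t$
gives $\bar f_0=\bar f_1=\bar f_2$.
\item For $X'\to X$ we have $xf_0=f_1s$ and $f_2x=tf_1$. The coefficients of
$x$ give $\bar f_0=\bar f_2=0$.
\item For $X\to X'$ we have $\bar f_0s=f_1x$ and $\bar f_2t=xf_1$. So the pairs
$(\bar f_0,\bar f_2)$ span at most a line: for $\Omega_1$ because $\End P$ is
commutative, and for $\Omega_2$ because $\dim\Hom(Q,P)=1$.
\end{itemize}
Thus the image $\Lambda$ of $\End C$ in $M_2(k)\times M_2(k)$ under
$f\mapsto(\bar f_0,\bar f_2)$ has dimension at most $3$.

\smallskip\noindent
\emph{The complex for $\Omega_3$.}
Let $Q,P_1,P_2,P_3$ be the projectives. Let $t$ span $\rad\End Q$ and let $x_i$
span $\Hom(P_i,Q)$, so that $t^2=0$ and $tx_i=0$. Choose pairwise independent
$v_1,v_2,v_3\in k^2$ and put
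\[
C=\bigl(P_1\oplus P_2\oplus P_3\xrightarrow{(x_i\otimes v_i)}Q\otimes k^2\bigr).
\]
An endomorphism of $C$ acts on each $P_i$ by a scalar, so the induced map on
$k^2$ preserves the three lines $kv_i$. Hence the image $\Lambda$ of $\End C$
in $M_2(k)$ has dimension $1$.

\smallskip\noindent
\emph{Attaching flags.}
The last term of $C^{\oplus9}$ is $Q\otimes W$ with $\dim W=18$. Given a
complete flag $(W_i)$ in $W$, continue $C^{\oplus9}$ to the right by
\[
Q\otimes W\to Q\otimes W/W_1\to\dots\to Q\otimes W/W_{17},
\]
each map being $t$ tensored with the projection. For $\Omega_1$ and $\Omega_2$
the first term is $P\otimes V$ with $\dim V=18$. In these two cases we also take
a complete flag $(V_i)$ in $V$ and continue to the left by
$P\otimes V_1\to\dots\to P\otimes V_{17}\to P\otimes V$, each map being $s$
tensored with the inclusion. Let each flag range over the open Schubert cell,
which has dimension $\binom{18}{2}=153$ and on which bases can be chosen
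regularly. This gives a family $(X_y)_{y\in Y}$ as in Lemma~\ref{count}.

For a chain map $f:X_y\to X_{y'}$, the maps $\bar f$ commute with the
projections and inclusions. This has two consequences. First, an isomorphism
restricts to an automorphism of $C^{\oplus9}$ carrying the flags of $y$ to those
of $y'$. So an isomorphism class lies in one orbit of $GL_9(\Lambda)$, and we
may take $M=81\dim\Lambda$. Second, an idempotent endomorphism of $X_y$ that
vanishes on $C^{\oplus9}$ is radical, hence zero. So we may take for $N$ the
number of indecomposable projective summands in the terms of $C^{\oplus9}$.

If the algebra were derived tame, Lemma~\ref{count} would give $306\le243+54$
for $\Omega_1$ and $\Omega_2$, and $153\le81+45$ for $\Omega_3$. Both
inequalities are false.
\end{proof}

\subsection{Cartan matrices and blocks}

\begin{lemma}\label{split}
Let $p\le d<2p$. Then $C(n,d)_1$ arises from $C(n,d)_\infty$ as follows: in each
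summand $T_{m(\kappa)}$, repeat the first row and column $n$ times, and replace
the resulting $n\times n$ block of ones by the identity matrix.
\end{lemma}

\begin{proof}
The partitions of $d$ that are not $p$-restricted are the $\kappa+p\eps_1$. By
(S2), $L(\kappa+p\eps_1)=L(\kappa)\otimes E^{[1]}$ splits over $G_1T$ into the
$n$ simple modules $L(\kappa)\otimes p\eps_i$, while the other $L(\lambda)$ stay
simple. Expanding $K_{d,\infty}$ in these characters produces the repeated rows
and columns. Since $d-p<p$, formulas \eqref{gen} and \eqref{cartan} give
\[
K_{d,1}=K_{d,\infty}-\sum_{i\ne j}x_i^py_j^p\sum_\kappa
\ch L(\kappa)(x)\,\ch L(\kappa)(y).
\]
The subtraction removes the off-diagonal ones.
\end{proof}

\begin{lemma}\label{two}
Let $d\ge2p$, with $d$ even if $p=2$. Then $C(2,d)_r$ contains $\Omega_1$ or
$\Omega_2$.
\end{lemma}

\begin{proof}
Put $x=(1,z)$, $y=(1,w)$, and discard all powers of $z$ and $w$ with exponent
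above $d/2$. Write $[a]_z=1+z+\dots+z^{a-1}$. The simple characters that survive
have highest weight $(d-i,i)$ with $0\le i\le d/2$. By (S2) they are
\[
\ell_i=z^i\prod_{0\le b<r}[a_b+1]_{z^{p^b}},\qquad
\text{where } d-2i=\sum_b a_bp^b,\quad 0\le a_b<p.
\]
Sort the $2\times2$ matrices by their lower right entry $i$. In our range the
upper left entry is automatically non-negative, so
$K_{d,r}=\sum_iZ_i(z)Z_i(w)$ with $Z_i=z^i[q]_z$. If $Z_i=\sum_um_{iu}\ell_u$,
then $m_{iu}=0$ for $u<i$, and \eqref{cartan} gives $c_{uv}=\sum_im_{iu}m_{iv}$.

Define $j=j(i)\in\{1,\dots,p\}$ by $j\equiv d-2i+1\pmod p$. Then
\[
Z_i=\bigl(z^i[j]_z+z^{i+j}[p-j]_z\bigr)\,[q/p]_{z^p}.
\]
Each $\ell_u$ is $z^u[j(u)]_z$ times a polynomial in $z^p$ with constant term
$1$, and $j(i+j)=p-j$ if $j<p$. Hence $Z_i$ involves only the $\ell_u$ with
$u\equiv i$ or $u\equiv i+j\equiv d+1-i\pmod p$, and for $j<p$
\[
Z_i=\ell_i+\ell_{i+j}+\delta\,\ell_{i+p}+(\text{terms of larger index}).
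\]
Here $\delta=1$ if $r\ge2$ and $a_1=0$, and $\delta=0$ otherwise.

Take $i=0$ if $p\nmid d+1$, and $i=1$ otherwise. In the second case $p$ is odd,
$d\ge3p-1$, $j=p-2$, and $Z_0$ involves only indices divisible by $p$. In both
cases $j<p$ and $i+p\le d/2$. The characters $\ell_{i+j},\ell_{i+p}$ occur only
in $Z_i$, $Z_{i+j}$ and $Z_{i+p}$, with coefficients $(1,\delta)$, $(1,1)$ and
$(0,1)$. Their Cartan submatrix is therefore
\[
\begin{pmatrix}2&1+\delta\\1+\delta&2+\delta\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{lemma}\label{odd}
Let $p=2$ and $d=2h+1\ge5$.
\begin{itemize}
\item[(a)] $C(2,d)_r=C(2,h)_{r-1}\oplus C(2,h-1)_{r-1}$, where the subscript $0$
indicates an identity matrix.
\item[(b)] $C(3,d)_r$ contains $\Omega_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The series \eqref{gen} for $r$ is $\prod_{i,j}(1+x_iy_j)$ times the series
for $r-1$ in the squared variables. The part of this product of odd degree in
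$x$ is $(x_1+x_2)(y_1+y_2)(1+D)$, where $D=x_1x_2y_1y_2$. Thus
\[
K_{d,r}=(x_1+x_2)(y_1+y_2)\bigl(K_{h,r-1}(x^2,y^2)+D\,K_{h-1,r-1}(x^2,y^2)\bigr).
\]
By (S2), as $L$ runs over the simple $G_{r-1}T$-modules, the modules
$E\otimes L^{[1]}$ and $\det\otimes E\otimes L^{[1]}$ are simple and pairwise
non-isomorphic. Now apply \eqref{cartan}. For $r-1=0$ the series is
$\sum_\lambda x^\lambda y^\lambda$ and the $L$ are the characters of $T$, which
gives identity matrices.

(b) Let $\omega=(d-2,1,1)$. A matrix with row and column sums $\omega$ has
off-diagonal entries at most $1$, so $\xi_\omega S(3,d)_r\xi_\omega$ does not
depend on $r$. It therefore suffices to show that $c_{\omega\omega}=3$ for
$S(3,d)$. The partitions $\nu\ge\omega$ are $(d)$, $(d-1,1)$, $(d-2,2)$ and
$\omega$. The weight $\omega$ has multiplicity $1,2,1,1$ in their Weyl modules.

By (S2), $L(d)$ and $L(d-2,2)$ have the form $E\otimes L^{[1]}$. Their weights
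have just one odd coordinate, so $\omega$ is not among them. Next,
$L(d-1,1)=L(2,1)\otimes L(h-1)^{[1]}$, and $L(2,1)=\Delta(2,1)$ by (S3), so this
module has the weight $\omega=(1,1,1)+(d-3)\eps_1$ twice. The multiplicities of
$\omega$ in the four simple modules are thus $0,2,0,1$. This forces
$[\Delta(\nu):L(\omega)]=1,0,1,1$, and (S1) gives $c_{\omega\omega}=3$.
\end{proof}

\begin{theorem}\label{blocks}
Let $1\le r\le\infty$. If $S(n,d)_r$ is listed in Theorem~\ref{main}, then the
basic algebra of each of its blocks is $A_1$, $A_2$ or $F_3$. Otherwise
$C(n,d)_r$ contains $\Omega_1$, $\Omega_2$ or $\Omega_3$.
\end{theorem}

\begin{proof}
We first find the Cartan matrices. For $d<p$ we get the identity matrix.

\smallskip\noindent
(1) Let $p\le d<2p$ and $r\ge2$, so that $d<q$. The matrix $T_m$ contains
$\Omega_2$ when $m\ge3$. If $n=2$ or $p=2$, then all $m(\kappa)\le2$. Suppose
$n,p\ge3$ and put $a=d-p$. Three distinct residues occur in these cases:
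\[
\begin{array}{lll}
n\ge4: & \kappa=(a), & \text{residues } 2,\,1,\,0;\\
n=3,\ a\le p-3: & \kappa=(a), & \text{residues } a+2,\,1,\,0;\\
n=3,\ a\ge3: & \kappa=(a-2,1,1), & \text{residues } a,\,2,\,1.
\end{array}
\]
There remains $p=n=3$ with $d\in\{4,5\}$. Then $\kappa$ is $(1)$, $(2)$ or
$(1,1)$, and $m(\kappa)=2$ each time.

\smallskip\noindent
(2) Let $p\le d<2p$ and $r=1$, and apply Lemma~\ref{split}. For $n=2$ it gives a
direct sum of matrices $(1)$ and $\Phi$. For $n\ge3$ the partition
$\kappa=(d-p)$ has the residues $1$ and $0$, so $m(\kappa)\ge2$ and we obtain
$\Omega_3$.

\smallskip\noindent
(3) Let $d\ge2p$. Lemmas~\ref{two} and \ref{odd}(b) give $\Omega_1$ or
$\Omega_2$ unless $p=n=2$ and $d=2h+1$. In that case use Lemma~\ref{odd}(a).
For $r=1$ we get the identity matrix. Let $r\ge2$. If $d\ge9$, then one of $h$,
$h-1$ is even and at least $4$, and Lemma~\ref{two} applies. If $d\in\{5,7\}$,
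the two summands have degrees $2,1$ or $3,2$. Degrees $1$ and $3$ give identity
matrices, the latter because $m((1))=1$. Degree $2$ gives $\Phi$ if $r=2$ and
$T_2$ if $r\ge3$.

\smallskip
This proves the second assertion. It also shows that in the listed cases each
block has Cartan matrix $(1)$, $T_2$ or $\Phi$. Choose maps $\alpha^\pm$,
$\beta^\pm$, $s$ spanning the one-dimensional spaces of radical maps. The Cartan
numbers force all their composites to vanish, except possibly
$\alpha^\pm\beta^\pm\in ks$. It remains to show that these do not vanish. If
$\alpha^+\beta^+=0$, then the basic algebra with projectives $P,Q^+$ has radical
square zero and no simple projective, so its global dimension is infinite. The
matrix $T_2$ occurred only for $d<q$, where (S1) excludes this.

The matrix $\Phi$ occurred only for $n=2$ and $q\le d<2q$. By the proofs of
Lemmas~\ref{split} and \ref{odd}(a), the top of $P$ is the restriction of a
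simple $G$-module. The tops of $Q^+,Q^-$ are $L\otimes q\eps_1$,
$L\otimes q\eps_2$ for a simple $S(2,d-q)$-module $L$. Put
$e=\sum_{i\le d/2}\xi_{(d-i,i)}$. Since $d/2<q$, we have $eS(2,d)_re=eS(2,d)e$.
This algebra is Morita equivalent to $S(2,d)$, so it has finite global
dimension. Of the three tops, $e$ kills only $L\otimes q\eps_2$. Hence the
algebra with projectives $P,Q^+$ is the basic algebra of a block of $eS(2,d)e$,
and $\alpha^+\beta^+\ne0$. Exchanging the two coordinates of $E$ is an
automorphism of $S(2,d)_r$ that fixes $P$ and exchanges $Q^+$ and $Q^-$. So
$\alpha^-\beta^-\ne0$ as well.
\end{proof}

\subsection{Proof of Theorem 1}

The equality $S(n,d)_r=S(n,d)$ for $d<p^r$ is clear from the bases. An algebra
that is not listed is not derived tame, by Theorem~\ref{blocks} and
Proposition~\ref{wild}. A listed algebra is derived tame by
Theorem~\ref{blocks} and Theorem~\ref{tame} below. \qed

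\section{Indecomposable complexes over $A_1$, $A_2$ and $F_3$}

\subsection{$A=A_1$}

The indecomposable complexes of vector spaces in $\bD^b(k)$ are the shifts of
$k$, so $A_1$ is derived tame.

\subsection{$A=A_2$ and $A=F_3$}

A minimal complex over $F_3$ has the form
\[
X(a,b,c)=\bigl((P\otimes W)\oplus(Q^+\otimes U^+)\oplus(Q^-\otimes U^-),\ \
\alpha\otimes a+\beta\otimes b+s\otimes c\bigr).
\]
Here $W$ and $U=U^+\oplus U^-$ are graded vector spaces, the maps $a:U\to W$,
$b:W\to U$, $c:W\to W$ have degree $1$, and $\alpha,\beta$ stand for
$\alpha^\pm,\beta^\pm$ on the summands $U^\pm$. The square of the differential
is $s\otimes ab$, so the only condition is $ab=0$. The complexes over $A_2$ are
those with $U^-=0$, and everything below applies to both algebras.

\begin{lemma}\label{triple}
Up to isomorphism, $X(a,b,c)$ depends only on $a$, $b$ and the map
$\bar c:\ker b\to W/\im a$ induced by $c$.
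\end{lemma}

\begin{proof}
Two maps $c$ with the same $\bar c$ differ by $ah+h'b$, where $h:W\to U$ and
$h':U\to W$ have degree $0$. Conjugating the differential by $1-\beta\otimes h$
adds $ah$ to $c$, and conjugating by $1+\alpha\otimes h'$ adds $h'b$. Neither
changes $a$ or $b$.
\end{proof}

We shall encode $(a,b,\bar c)$ by filtrations. For a finite family $V=(V_x)$ of
vector spaces, put $\End V=\prod_x\End V_x$ and $GL(V)=\prod_xGL(V_x)$.

\begin{definition}
A \emph{pattern} on $V$ consists of:
\begin{itemize}
\item a finite filtration of each $V_x$, whose successive quotients are called
\emph{layers};
\item a partition of the set of all layers into pairs and singletons;
\item an isomorphism between the two layers of each pair;
\item a decomposition $H=H^+\oplus H^-$ of each single layer $H$.
\end{itemize}
Zero spaces are allowed throughout. The elements of $\End V$ that preserve the
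filtrations, commute with the isomorphisms and preserve the decompositions form
the \emph{algebra of the pattern}.
\end{definition}

\begin{lemma}\label{cut}
Let $\fb$ be the algebra of a pattern on $V$. Then $\fb^\times$ has finitely many
orbits on the families of subspaces $N=(N_x\subseteq V_x)$. For each $N$, the
image of $\fb_N=\{f\in\fb: fN\subseteq N\}$ in $\End N\times\End(V/N)$ is the
algebra of a pattern on the family formed by all $N_x$ and $V_x/N_x$.
\end{lemma}

\begin{proof}
The family $N$ induces a subspace in every layer. So a pair of layers,
identified by its isomorphism, gives a space $H$ with two subspaces, and a
single layer gives a space $H^+\oplus H^-$ with one subspace. Call these
configurations \emph{cells}.

Split the filtration of each $V_x$ so that $N_x$ is the direct sum of its
subspaces in the layers. Through such splittings, isomorphisms of cells lift to
$\fb^\times$, and endomorphisms of cells lift to $\fb_N$. In particular the cells
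determine the orbit of $N$. Also, any element of $\End N\times\End(V/N)$ that
strictly lowers the induced filtrations lifts to a strictly lowering element of
$\fb_N$. Hence the image of $\fb_N$ consists of all elements that preserve the
induced filtrations and act on their layers through endomorphisms of the cells.
It therefore suffices to prove both assertions for one cell; the filtrations
found there are used to refine the induced ones.

\smallskip\noindent
\emph{Two subspaces $N',N''\subseteq H$.} Write
$H=H_{11}\oplus H_{10}\oplus H_{01}\oplus H_{00}$ with $N'=H_{11}\oplus H_{10}$
and $N''=H_{11}\oplus H_{01}$. The cell is determined by four dimensions. Its
endomorphisms have arbitrary components $H_{ij}\to H_{i'j'}$ for $i\le i'$,
$j\le j'$, and no others. They act on $N'$, $H/N'$, $N''$, $H/N''$ by triangular
$2\times2$ block matrices. The four off-diagonal blocks are independent, and
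each $\End H_{ij}$ occurs exactly twice on the diagonals. This is the algebra of
a pattern with four pairs.

\smallskip\noindent
\emph{One subspace $N'\subseteq H=H^+\oplus H^-$.} Put $I^\pm=N'\cap H^\pm$. Then
$N'/(I^+\oplus I^-)$ is the graph of an isomorphism between subspaces of
$H^+/I^+$ and $H^-/I^-$. So we can write $H^\pm=I^\pm\oplus D\oplus J^\pm$, with
$N'$ the sum of $I^+$, $I^-$ and the diagonal of $D\oplus D$. The cell is
determined by five dimensions. Its endomorphisms are the pairs of maps that
preserve the flags $I^\pm\subseteq I^\pm\oplus D\subseteq H^\pm$ and induce the
same map on $D$. They act triangularly on $N'$, with layers $I^+\oplus I^-$ and
$D$, and on $H/N'$, with layers $D$ and $J^+\oplus J^-$. The off-diagonal blocks
$D\to I^\pm$ and $J^\pm\to D$ are arbitrary. This is the algebra of a pattern
with one pair and two singletons.
\end{proof}

By a \emph{curve} in $GL(V)$ we mean a morphism, possibly constant, from a
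non-empty open subset of the affine line.

\begin{proposition}\label{cosets}
Let $\fa$ and $\fb$ be the algebras of two patterns on $V$. There are finitely
many curves in $GL(V)$ that together meet every double coset
$\fa^\times g\,\fb^\times$ for which $\fa\cap g\fb g^{-1}$ is local.
\end{proposition}

\begin{proof}
We use induction on $\dim\End V$. Suppose first that some filtration has a term
$N$ with $0\ne N\ne V_x$. Since inversion exchanges the roles of $\fa$ and $\fb$,
we may assume that this filtration belongs to $\fa$. Regard $N$ as a family that
is zero away from $x$. By Lemma~\ref{cut}, finitely many subspaces $h^{-1}N$,
$h\in GL(V)$, represent all $\fb^\times$-orbits of subspaces of $V_x$ of this
dimension. Then every double coset contains an element $gh$ with $gN=N$.
Treating each $h$ in turn and replacing $\fb$ by $h\fb h^{-1}$, we need only
consider elements $g$ with $gN=N$.

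Let $\pi$ be the projection from the stabilizer of $N$ in $\End V$ onto the
smaller algebra $\End N\times\End(V/N)$. Its kernel $\Hom(V_x/N,N)$ has square
zero and lies in $\fa$, and $\fa=\fa_N$. Therefore
\[
\pi(\fa\cap g\fb g^{-1})=\pi(\fa)\cap\pi(g)\,\pi(\fb_N)\,\pi(g)^{-1},
\]
and this algebra is local if $\fa\cap g\fb g^{-1}$ is. By Lemma~\ref{cut} the
induction hypothesis applies to $\pi(\fa)$ and $\pi(\fb_N)$. As units lift, we get
$\pi(g)=\pi(u)\gamma(t)\pi(v)$ with $u\in\fa^\times$, $v\in\fb_N^\times$ and
$\gamma$ one of finitely many curves. A fixed complement of $N$ lifts $\gamma$ to
a block diagonal curve $\tilde\gamma$, and
\[
g\in(1+\ker\pi)\,u\,\tilde\gamma(t)\,v\subseteq\fa^\times\tilde\gamma(t)\,\fb^\times.
\]

Now suppose that all filtrations are trivial, and discard the zero spaces. Form
a diagram with two copies of each $V_x$, joined by $g_x$. The source copies
carry the isomorphisms and decompositions of $\fb$, and the target copies those
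of $\fa$. Double cosets correspond to isomorphism classes of these diagrams, and
$\fa\cap g\fb g^{-1}$ is the endomorphism algebra. If it is local, the diagram is
connected. Each space meets at most two maps, so the diagram is a cycle, or a
path with a decomposition at each end. Let $M(g)$ be the composite of the
isomorphisms along it. Each $g_x$ occurs in $M(g)$ once, with exponent $\pm1$.
So every curve of invertible matrices $M$ comes from a curve in $GL(V)$, by
varying a single $g_x$.

A cycle is determined by the conjugacy class of $M(g)$, which must be that of a
Jordan block $J(t)$. A path is determined by $M(g)$ as a $2\times2$ block
matrix, up to changes of basis in the four summands at the ends. This is an
indecomposable representation of the quiver of type $\widetilde{\mathbb A}_3$
with two sources and two sinks. In each dimension, all but finitely many of
those are isomorphic to
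$\left(\begin{smallmatrix}1&1\\1&J(t)\end{smallmatrix}\right)$ for some $t$
\cite{DR}. In both cases finitely many curves suffice.
\end{proof}

\begin{theorem}\label{tame}
The algebras $A_1$, $A_2$ and $F_3$ are derived tame.
\end{theorem}

\begin{proof}
Let $A$ be $A_2$ or $F_3$. We first show that the indecomposable minimal
complexes with given $U^\pm$ and $W$ lie in finitely many rational families. Let
$V$ consist of the homogeneous components of $U$ and of two copies $W',W''$ of
$W$. Let $\fa$ be the algebra of the pattern that has trivial filtrations,
decomposes $U$ as $U^+\oplus U^-$, and pairs $W'$ with $W''$ by the identity. A
triple $(a,b,c)$ defines a second pattern, with filtrations
\[
\im b\subseteq\ker a\subseteq U,\qquad
\ker\bar c\subseteq\ker b\subseteq W',\qquad
\im a\subseteq\im a+c(\ker b)\subseteq W''
\]
and with pairs given, degree by degree, by
\[
a:U/\ker a\xrightarrow{\sim}\im a,\qquad
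b:W'/\ker b\xrightarrow{\sim}\im b,\qquad
\bar c:\ker b/\ker\bar c\xrightarrow{\sim}\im\bar c.
\]
The remaining layers are single, with $H^-=0$. This pattern determines
$(a,b,\bar c)$, and its $GL(V)$-orbit depends only on the dimensions of its
layers.

For each of these finitely many orbits fix a triple $(a,b,c)$, and let $\fb$ be
the algebra of its pattern. For $g=(u,w',w'')\in GL(V)$ put
\[
X(g)=X\bigl(w''au^{-1},\ ub\,(w')^{-1},\ w''c\,(w')^{-1}\bigr).
\]
The pattern of $X(g)$ is the translate by $g$ of the fixed one. By
Lemma~\ref{triple}, every minimal complex with the given terms is isomorphic to
some $X(g)$, and the isomorphism class of $X(g)$ depends only on
$\fa^\times g\,\fb^\times$. A non-trivial idempotent of $\fa\cap g\fb g^{-1}$ splits
$U^\pm$, $W$ and the maps $a,b,\bar c$ of $X(g)$ into direct sums. It therefore
decomposes $X(g)$, again by Lemma~\ref{triple}. So this algebra is local when
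$X(g)$ is indecomposable, and Proposition~\ref{cosets} applies. Along each of
its curves the complexes $X(g)$ form a rational family.

We pass to $\bD^b(A)$ by truncation, as in \cite{BF,BD}. Fix $(h_i)$; after a
shift, $h_i=0$ for $i\le0$. Let $Z$ be indecomposable with these cohomology
dimensions, and let $Y$ be the part in degrees $\ge0$ of its minimal projective
resolution. For $i\ge0$, the multiplicity of $P_L$ in $Y^i$ is
\[
\dim\Hom(Z,L[-i])\le\sum_j\dim\Ext^{j-i}(H^j(Z),L),
\]
so $(h_i)$ leaves only finitely many possibilities for the terms of $Y$.

For a complex $X$ in degrees $\ge0$ put
$\tau X=(X^1/\partial X^0\to X^2\to\cdots)$. Then $Z\cong\tau Y$. Since $\tau$ is
additive, $Z\cong\tau X$ for an indecomposable summand $X$ of $Y$. By the first
part, $X$ is isomorphic to a member of one of finitely many rational families
$C$. The functor $\tau$ commutes with taking members, and $\tau C$ becomes free
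over $R$ after a further localization. These families $\tau C$, together with
constant families for the finitely many lost members, cover all $Z$.
\end{proof}

\begin{thebibliography}{DEMN}

\bibitem[B]{B} V. M. Bondarenko,
{\em Representations of bundles of semichained sets and their applications},
St. Petersburg Math. J. {\bf 3} (1992), 973--996.

\bibitem[BD]{BD} V. Bekkert, Yu. Drozd,
{\em Tame--wild dichotomy for derived categories}, arXiv:math/0310352.

\bibitem[BDF]{BDF} V. Bekkert, Yu. Drozd, V. Futorny,
{\em Derived tame local and two-point algebras},
J. Algebra {\bf 322} (2009), 2433--2448; arXiv:0812.4783.

\bibitem[BF]{BF} V. Bekkert, V. Futorny,
{\em Derived categories of Schur algebras}, arXiv:math/0104201 (2001).
Our references are to this version.

\bibitem[BM]{BM} V. Bekkert, H. Merklen,
{\em Indecomposables in derived categories of gentle algebras},
Algebr. Represent. Theory {\bf 6} (2003), 285--302.

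\bibitem[BMM]{BMM} V. Bekkert, E. N. Marcos, H. Merklen,
{\em Indecomposables in derived categories of skewed-gentle algebras},
Comm. Algebra {\bf 31} (2003), 2615--2654.

\bibitem[BuD]{BuD} I. Burban, Yu. Drozd,
{\em On the derived categories of gentle and skew-gentle algebras: homological
algebra and matrix problems}, arXiv:1706.08358.

\bibitem[DEMN]{DEMN} S. Doty, K. Erdmann, S. Martin, D. Nakano,
{\em Representation type of Schur algebras},
Math. Z. {\bf 232} (1999), 137--182.

\bibitem[DNP1]{DNP1} S. Doty, D. Nakano, K. Peters,
{\em On infinitesimal Schur algebras},
Proc. London Math. Soc. (3) {\bf 72} (1996), 588--612.

\bibitem[DNP2]{DNP2} S. Doty, D. Nakano, K. Peters,
{\em Infinitesimal Schur algebras of finite representation type},
Quart. J. Math. Oxford {\bf 48} (1997), 323--345.

\bibitem[DR]{DR} V. Dlab, C. M. Ringel,
{\em Indecomposable representations of graphs and algebras},
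Mem. Amer. Math. Soc. {\bf 6} (1976), no. 173.

\bibitem[E]{E} K. Erdmann,
{\em Schur algebras of finite type},
Quart. J. Math. Oxford {\bf 44} (1993), 17--41.

\bibitem[G]{G} J. A. Green,
{\em Polynomial representations of $GL_n$},
Lecture Notes in Math. {\bf 830}, Springer (1980).

\bibitem[GK]{GK} Ch. Geiss, H. Krause,
{\em On the notion of derived tameness},
J. Algebra Appl. {\bf 1} (2002), 133--157.

\bibitem[GP]{GP} Ch. Geiss, J. A. de la Pe\~na,
{\em Auslander--Reiten components for clans},
Bol. Soc. Mat. Mexicana (3) {\bf 5} (1999), 307--326.

\bibitem[J]{J} J. C. Jantzen,
{\em Representations of algebraic groups}, 2nd ed.,
Amer. Math. Soc. (2003).

\bibitem[Ja]{Ja} G. James,
{\em The decomposition matrices of $GL_n(q)$ for $n\le10$},
Proc. London Math. Soc. (3) {\bf 60} (1990), 225--265.

\bibitem[NR]{NR} L. A. Nazarova, A. V. Roiter,
{\em A problem of I. M. Gel'fand},
Funct. Anal. Appl. {\bf 7} (1973), 299--311.

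\bibitem[P]{P} B. Parshall,
{\em Finite dimensional algebras and algebraic groups},
Contemp. Math. {\bf 82} (1989), 97--114.

\bibitem[PWZ]{PWZ} R. Pink, T. Wedhorn, P. Ziegler,
{\em Algebraic zip data},
Doc. Math. {\bf 16} (2011), 253--300; arXiv:1010.0811.

\end{thebibliography}
\end{document}
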